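\documentclass[11pt]{article}

\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Point Projections and Metric Dimension in Dual Polar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric dimension of a graph is the least number of landmarks needed to
recognize every vertex from its distances to them.  Vazquez proved that the
dual polar graph $\Gamma(q,d,e)$, for fixed $d\geq2$ and $e>0$, has metric
dimension $\Theta_{d,e}(q^e)$, with explicit constants.  We give a shorter
proof.  The upper bound is an induction on the rank: projection from a
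random point rarely identifies two generators, because they have few common
neighbors.  The lower bound is a count of integer vectors with small sum.
We obtain the same upper constant, and the lower constant rounded up to an
integer.  The same lemmas give the order $d^2q^e$ uniformly in $d$ and $q$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite connected graph with distance function $\partial$.  A
set $S$ of vertices, called landmarks, is \emph{resolving} if the code
\[
        x\longmapsto(\partial(s,x))_{s\in S}
\]
is injective.  The \emph{metric dimension} $\mu(G)$ is the least size of a
resolving set.  The notion is due to Slater \cite{Slater} and to Harary and
Melter \cite{HararyMelter}; for distance-regular graphs, see the survey of
Bailey and Cameron \cite{BaileyCameron}.

For dual polar graphs of rank two, resolving sets were constructed by
Gravier, Parreau, Rottey, Storme, and Vandomme \cite{Gravier}.  In arbitrary
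rank, Bailey and Spiga \cite{BaileySpiga} derived an upper bound from the
point--generator incidence matrix and asked for a lower bound.  Vazquez
\cite{Vazquez} then found the order of magnitude in fixed rank.  The lower
bound in that paper comes from entropy subadditivity and Fano's inequality.
The upper bound uses a bounded number of random pencils.  To show that a
pencil usually distinguishes two given generators, Vazquez estimates the
number of generators meeting both, shows that every failing pencil contains
such a generator, and transfers the estimate to pencils by double counting.

We keep Vazquez's idea of sampling whole pencils and taking a union bound
over pairs, a refinement of the random sampling of Babai \cite{Babai}.  Our
contribution is to replace the three-step analysis of a pencil by one short
induction.  We build the pencil a point at a time and follow the projections
of the two generators.  The projection itself is classical in the theory of
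dual polar spaces and near polygons \cite{Cameron,ShultYanushka}.  The
property carried through the induction is double resolution, introduced by
C\'aceres et al.\ \cite{Caceres} for Cartesian products.

For the lower bound we replace entropy by the observation that few vertices
can be close to few landmarks.  Beke used this count for symmetric designs
\cite{BekeDesigns} and for graphs of diameter two
\cite[Sec.~2]{BekeDiameterTwo}, and Lemma~\ref{lem:count} is a version of it
for arbitrary diameter.

\subsection*{Main results}

Let $d\geq2$ and $e>0$, and put
\[
        A=de+\binom d2,\qquad
        \alpha=\min\{1,e\},\qquad
        k_{d,e}=\left\lfloor\frac{2A}{\alpha}\right\rfloor+1.
\]
We prove the following bounds on $\mu(\Gamma(q,d,e))$, where $C$ is an
absolute constant.
\begin{center}
\begin{tabular}{llll}
\toprule
Regime & Lower bound & Upper bound & Statement\\
\midrule
fixed $d$ and type, $q\to\infty$ &
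$(\lceil A/e\rceil+o(1))q^e$ & $k_{d,e}(q^e+1)$ & Theorem~\ref{thm:main}\\
\addlinespace
all $d$ and $q$ & $d^2q^e/96$ & $Cd^2q^e$ & Corollary~\ref{cor:uniform}\\
\bottomrule
\end{tabular}
\end{center}
The first row is the main theorem of \cite{Vazquez}, with $A/e$ improved to
$\lceil A/e\rceil$.  The rounding is a strict gain when $e=2$ and
$d\equiv2,3\pmod4$, and when $e=3/2$ and $d\equiv2\pmod3$.  The second row
answers the question on growing rank in \cite{Vazquez} up to an absolute
constant factor.  We do not revisit the other families treated in that
paper.

\subsection*{Organization}

Section~\ref{sec:count} contains the counting lemma, and
Section~\ref{sec:dualpolar} proves the main theorem.
Section~\ref{sec:growing}, on which the main theorem does not depend, lets
the rank grow.

\section{Weights of distance codes}\label{sec:count}

\begin{lemma}\label{lem:count}
Let $G$ be a connected graph with $N$ vertices and diameter $D$, and let $X$
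be a uniformly random vertex.  Suppose that $\E[D-\partial(s,X)]\leq\eps$
for every vertex $s$.  Then $m=\mu(G)$ satisfies, for every integer
$t\geq1$,
\[
        m\eps\geq t\left(1-\frac1N\binom{m+t-1}{t-1}\right).
\]
\end{lemma}

\begin{proof}
Let $S$ be a resolving set of size $m$.  The vectors
$(D-\partial(s,x))_{s\in S}$ are distinct and have nonnegative integer
entries.  Call the sum of the entries the weight of $x$.  There are only
$\binom{m+t-1}{t-1}$ nonnegative integer vectors of length $m$ with sum less
than $t$, so all but at most that many vertices have weight at least $t$.
On the other hand, the mean weight is at most $m\eps$.
\end{proof}

\section{Dual polar graphs}\label{sec:dualpolar}

\begin{theorem}[Main theorem]\label{thm:main}
Fix $d\geq2$ and a type of classical polar space with parameter $e>0$.  As
$q\to\infty$ through the field orders admissible for this type,
\[
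        \left(\left\lceil\frac Ae\right\rceil+o(1)\right)q^e
        \leq\mu(\Gamma(q,d,e))\leq k_{d,e}(q^e+1).
\]
In particular, $\mu(\Gamma(q,d,e))=\Theta_{d,e}(q^e)$.
\end{theorem}

\subsection{Polar spaces and their parameters}

A classical polar space consists of the \emph{singular} subspaces (totally
isotropic or totally singular, as appropriate) of a vector space over $\F_q$
with a nondegenerate alternating, Hermitian, or quadratic form.  We write
$\perp$ for orthogonality under the form, or under its polarization in the
quadratic case.  All dimensions are vector dimensions.  The \emph{points}
are the singular subspaces of dimension one.  The \emph{generators} are the
maximal singular subspaces, and their common dimension $d$ is the
\emph{rank}.  The types with $e>0$ are listed below; in the Hermitian types
$q$ is a square.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Type & $H(2d-1,q)$ & $W(2d-1,q)$ & $Q(2d,q)$ & $H(2d,q)$ & $Q^-(2d+1,q)$\\
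\midrule
$e$ & $1/2$ & $1$ & $1$ & $3/2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The dual polar graph $\Gamma(q,d,e)$ has the generators as vertices, two
being adjacent if they meet in dimension $d-1$.  Put
\[
        [d]=\frac{q^d-1}{q-1},\qquad \theta_r=q^{r-1+e}+1.
\]
We use four textbook facts \cite[Sec.~9.4]{BCN}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item The distance is $\partial(U,W)=d-\dim(U\cap W)$, and the diameter is
      $d$.
\item For $d\geq2$ and a point $p$, the \emph{residue} $p^\perp/p$ is a
      polar space of the same type and of rank $d-1$.  Its generators are
      the spaces $W/p$, where $W$ is a generator through $p$.  By (F1), this
      correspondence preserves distances.
\item There are $N=\theta_1\cdots\theta_d$ generators and $\theta_d[d]$
      points.
\item Two generators at distance one have $a_1=q^e-1$ common neighbors, and
      two at distance two have $c_2=q+1$.
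\end{enumerate}
By (F2) and (F3), a point lies in a fraction $1/\theta_d$ of the generators,
and a generator contains a fraction $1/\theta_d$ of the points.  Also
$q^A\leq N\leq2^dq^A$.

\subsection{Counting and the lower bound}

Fix a generator $U$ and let $X$ be a uniformly random generator.  The
dimension of $U\cap X$ is at most its number of points, and each of the
$[d]$ points of $U$ lies in $X$ with probability $1/\theta_d$.  Hence
\begin{equation}\label{eq:mean}
        \E[d-\partial(U,X)]=\E[\dim(U\cap X)]
        \leq\frac{[d]}{\theta_d}\leq\frac{q}{q-1}\,q^{-e}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Put $m=\mu(\Gamma(q,d,e))$ and $t=\lceil A/e\rceil$.  We may assume
$m<tq^e$.  Since $e(t-1)<A$,
\[
        \binom{m+t-1}{t-1}\leq(m+1)^{t-1}=O_{d,e}(q^{e(t-1)})=o(N).
\]
Lemma~\ref{lem:count} and \eqref{eq:mean} now give $m\geq(t-o(1))q^e$.
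\end{proof}

\subsection{Projection from a point}

The \emph{projection} of a generator $U$ from a point $p$ is
\[
        U^p=p+(U\cap p^\perp).
\]

\begin{lemma}\label{lem:projection}
The space $U^p$ is a generator through $p$, equal or adjacent to $U$.  Every
generator $W$ through $p$ satisfies
\[
        \partial(U,W)=\partial(U,U^p)+\partial(U^p,W).
\]
\end{lemma}

\begin{proof}
If $p\leq U$, then $U^p=U$.  Otherwise $U\not\leq p^\perp$ by maximality of
$U$, so $U\cap p^\perp$ is a hyperplane of $U$ and $U^p$ is a generator
adjacent to $U$.  As $p\leq W\leq p^\perp$, the modular law gives
$U^p\cap W=p\oplus(U\cap W)$.  Apply (F1).
\end{proof}

\subsection{Random pencils and the upper bound}

A \emph{pencil} is the set of $q^e+1$ generators containing a given singular
subspace of dimension $d-1$.  We define a \emph{random pencil} recursively.
In rank one, take all generators.  In rank $d\geq2$, choose a point $p$
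uniformly at random, take a random pencil in the residue of $p$, and regard
its members as generators through $p$.

A set of generators \emph{doubly resolves} $U$ and $V$ if the function
$W\mapsto\partial(U,W)-\partial(V,W)$ is not constant on it.  The function
is then nonzero somewhere on the set, so some member distinguishes $U$ from
$V$.

Let $\lambda=q^{\max\{1,e\}}+1$.  Since
$\lambda\leq\frac32q^{\max\{1,e\}}$ and $\max\{1,e\}+\alpha=1+e$, we have
\begin{equation}\label{eq:ratio}
        \frac{\lambda}{\theta_r}\leq\frac32\,q^{2-r-\alpha}
        \leq3\cdot2^{1-r}q^{-\alpha}\qquad(r\geq2).
\end{equation}

\begin{lemma}\label{lem:pencil}
In rank $d\geq1$, a random pencil doubly resolves two given distinct
generators $U,V$ with probability at least
\[
        \prod_{r=2}^d\left(1-\frac{\lambda}{\theta_r}\right)
        \geq1-3q^{-\alpha}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$.  In rank one the pencil contains $U$ and $V$, where
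the difference of distances takes the values $-1$ and $1$.

Let $d\geq2$, and let $p$ be the first point chosen.  If $U^p=V^p$, then $p$
lies in a generator at distance at most one from both $U$ and $V$.  By (F4)
there are at most $\max\{a_1+2,c_2\}=\lambda$ such generators, and each
contains a fraction $1/\theta_d$ of the points.  So $U^p\neq V^p$ with
probability at least $1-\lambda/\theta_d$.

Condition on such a point $p$.  By Lemma~\ref{lem:projection}, the functions
\[
        W\mapsto\partial(U,W)-\partial(V,W)
        \qquad\text{and}\qquad
        W\mapsto\partial(U^p,W)-\partial(V^p,W)
\]
differ by a constant on the generators through $p$.  The pencil therefore
doubly resolves $U,V$ exactly when it doubly resolves $U^p,V^p$.  The
induction hypothesis in the residue of $p$ supplies the remaining factors of
the product.

Finally, the factors lie in $(0,1)$, and
$\sum_{r\geq2}\lambda/\theta_r\leq3q^{-\alpha}$ by \eqref{eq:ratio}.  This
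gives the stated inequality.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $S$ be the union of $k=k_{d,e}$ independent random pencils, so that
$|S|\leq k(q^e+1)$.  By Lemma~\ref{lem:pencil}, the expected number of pairs
of generators not distinguished by $S$ is at most
\[
        \binom N2(3q^{-\alpha})^k\leq4^d3^kq^{2A-k\alpha}.
\]
Since $k\alpha>2A$, this is less than one for all large $q$.  Some choice of
$S$ is then resolving.
\end{proof}

\section{Growing rank}\label{sec:growing}

Neither \eqref{eq:mean} nor Lemma~\ref{lem:pencil} has a constant depending
on $d$, so the same argument applies when the rank varies.

\begin{corollary}\label{cor:uniform}
There is an absolute constant $C$ such that, for every type with $e>0$,
every $d\geq2$, and every admissible $q$,
\[
        \frac{d^2q^e}{96}\leq\mu(\Gamma(q,d,e))\leq Cd^2q^e.
\]
\end{corollary}

\begin{proof}
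Note that $q^e\geq q^\alpha\geq2$ and $1/2\leq e\leq2$.

For the upper bound, \eqref{eq:ratio} gives $\lambda/\theta_2\leq3/4$ and
$\sum_{r\geq3}\lambda/\theta_r\leq3/4$.  The product in
Lemma~\ref{lem:pencil} is thus at least $1/16$.  A random pencil therefore
fails on a given pair with probability at most
$\min\{15/16,\,3q^{-1/2}\}\leq q^{-c}$, for an absolute constant $c>0$.
Since $N\leq q^{A+d}\leq q^{2d^2}$, the union bound shows that
$\lceil4d^2/c\rceil$ pencils suffice.

For the lower bound, put $m=\mu(\Gamma(q,d,e))$.  By \eqref{eq:mean},
Lemma~\ref{lem:count} applies with $\eps=2q^{-e}$.  Taking $t=1$ gives
$4mq^{-e}\geq1$, so $u=\lceil4mq^{-e}\rceil$ satisfies $u\leq8mq^{-e}$.  Now
take $t=u+1$.  Then $m\eps<t/2$, and the lemma yields
\[
        q^{A-e}\leq\frac N2<\binom{m+u}{u}
        \leq\bigl(3(1+m/u)\bigr)^u\leq\bigl(3(1+q^e/4)\bigr)^u\leq q^{3eu}.
\]
Hence $3u>A/e-1\geq(d-1)(d+4)/4\geq d^2/4$, and
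$m\geq uq^e/8\geq d^2q^e/96$.
\end{proof}

\section{Further questions}

\begin{enumerate}[label=(\arabic*),leftmargin=2.2em]
\item The leading constant of $q^{-e}\mu(\Gamma(q,d,e))$ in fixed rank,
      asked for in \cite{Vazquez}, is not determined here.  Is it always an
      integer?
\item Both proofs of the upper bound choose the pencils at random.  Is there
      an explicit family of $O(d^2)$ pencils whose union is resolving?
\end{enumerate}

\end{document}
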